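\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cXb}{\overline{\mathcal X}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Kbar}{\overline K}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Bounding periods of subvarieties under ramified maps}
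\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Ghioca and Tucker bounded the period of a subvariety with a smooth $p$-adic integral point under an \'etale endomorphism of a smooth scheme. We prove such a bound for all endomorphisms of all separated schemes of finite type, provided that the normalization of the subvariety contains no superattracting periodic subvariety. If the subvariety is not uniruled, or if the ramification locus contains no periodic subvariety, we give an explicit bound, which is optimal for large $p$. We show that the superattracting exception is necessary, already on $\bP^2$, and we answer two questions of Bell, Ghioca and Tucker in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The uniform boundedness conjecture of Morton and Silverman \cite{MS} has led to many bounds for the periods of rational points in terms of a prime of good reduction (see \cite{Pezda, Zieve, Fak01, Hutz09, Huang, Whang}). For points, these bounds hold whether or not the map is ramified. In this paper we study what ramification does to the periods of subvarieties of arbitrary dimension.

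Throughout, $K$ is a finite extension of $\Q_p$ with ring of integers $\fo$, uniformizer $\pi$, ramification index $e$, and residue field $k$ of order $q$. We let $\cX$ be a separated $\fo$-scheme of finite type, with generic fiber $X$ and special fiber $\cXb$. We let $g\ge1$ be an integer bounding the dimensions of the tangent spaces of $\cXb$ at its $k$-points; if $\cX$ is smooth, one may take its relative dimension. Finally, $\Phi$ is an $\fo$-endomorphism of $\cX$. A \emph{subvariety} is an integral closed subscheme $Y$ of $X_{\Kbar}$. It is \emph{periodic} if $\overline{\Phi^n(Y)}=Y$ for some $n\ge1$. The least such $n$ is its \emph{period}, and $\Phi^n|_Y\colon Y\to Y$ is its \emph{return map}.

Bell, Ghioca and Tucker \cite[Theorem 1.1]{BGT15} treated the case in which $\cX$ is smooth, $\Phi$ is \'etale on all of $\cX$, and $Y$ is defined over $K$ and has a smooth point in $\cX(\fo)$. They showed that the orbit of $Y$, if finite, has length at most
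\begin{equation}\label{old}
p^{1+r}\cdot\#\GL_g(k)\cdot\#\cXb(k),
\end{equation}
where $r\ge0$ is the least integer with $(p-1)2^r>e$. Later results allow ramification in special situations. Hutz \cite{Hutz18} assumes that $Y$ and its iterates themselves have good reduction. Ghioca and Nguyen \cite{GN}, Bell, Ghioca and Tucker \cite{BGT19}, and Pakovich \cite{Pak} consider products of maps in one variable, whose periodic subvarieties have been classified. Our first result makes no assumption on the shape of $\Phi$ or on its reduction.

\begin{theorem}\label{main}
Let $Y$ be a periodic subvariety containing a point of $\cX(\fo)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] the ramification locus of the return map $Y\to Y$ contains no periodic subvariety;
\item[(b)] $Y$ is not uniruled.
\end{enumerate}
Then the period of $Y$ is at most
$$p^{2\rho}\cdot(q^g-1)\cdot\#\cXb(k),$$
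where $\rho\ge0$ is the least integer with $(p-1)p^\rho>4g^2e$.
\end{theorem}

Here $Y$ need not be defined over $K$, and the point may be singular on $Y$ and on $\cX$. Condition (a) holds for every $Y$ if the ramification locus of $\Phi$ on the generic fiber contains no periodic subvariety. This covers maps that are \'etale on the generic fiber only. By \cite[Theorem 5.1]{Fak03}, it also covers every endomorphism of $\bP^g_{\fo}$ with no periodic critical point in $\bP^g(\Kbar)$.

If $p>4g^2e+1$, our bound is $(q^g-1)\#\cXb(k)$, and it is attained, whereas \eqref{old} has size about $pq^{g^2}\#\cXb(k)$. In general $p^{2\rho}\le 64g^4e^2$, and the exponent of $e$ cannot be lowered (see Section~\ref{examples}). For \'etale maps we also bound the full length of a finite orbit, by a quantity that never exceeds \eqref{old} (Proposition~\ref{etale}).

Under the hypothesis on $Y$ made in \cite{BGT15}, we can isolate the obstruction more precisely. Let $\Psi$ be a dominant endomorphism of a variety $V$. We call a subvariety $W\subsetneq V$ \emph{superattracting} if some iterate of $\Psi$ fixes its generic point and pulls the maximal ideal $\fm$ of $\cO_{V,W}$ back into $\fm^2$. Thus the derivative has to be nilpotent in \emph{all} directions normal to $W$.

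\begin{theorem}\label{super}
There is a constant $C(K,g)$ with the following property. Let $Y$ be a periodic subvariety which is defined over $K$ and has a smooth point in $\cX(\fo)$. If the lift of the return map to the normalization of $Y$ has no superattracting subvariety, then the period of $Y$ is at most $C(K,g)\cdot\#\cXb(k)$.
\end{theorem}

One would like to remove the remaining hypotheses. Indeed, \cite[Question 6.2]{BGT15} asks whether, for a given endomorphism of a variety over a number field, the periods of all geometrically irreducible periodic subvarieties defined over that field are bounded, and \cite[Question 6.1]{BGT15} asks the same in families. We show that neither the condition on superattracting subvarieties nor the existence of a point can be dropped.

\begin{theorem}\label{counter}
\begin{enumerate}
\item For every $n\ge2$ there is an endomorphism of $\bP^2_\Z$ under which some rational curve, defined over $\Q$ and smooth at $[1:1:1]$, has period $n$.
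\item Let $\Phi(t,s,x,y)=(t,s,x^2-xy,ty^2)$ on $\bA^4_\Z$. For every $n\ge1$ there is a surface of period $n$ which is defined over $\Q$, passes through the origin, and is smooth there.
\item There are a number field $L$ and an automorphism of a smooth projective fivefold over $L$ having a geometrically irreducible curve of period $n$, defined over $L$, for every $n$ prime to $3$.
\end{enumerate}
\end{theorem}

By (1), no bound depending only on $\cX$ holds for all maps, at any prime. By (2), a bound may fail to exist even for a single map. Each of (2) and (3) gives a negative answer to both questions.

The proof in \cite{BGT15} parametrizes orbits by $p$-adic analytic functions, following Bell \cite{Bell} and Poonen \cite{Poonen}. Under a map with ramified reduction an orbit usually has no such parametrization, but the orbit of a suitable limit point does. We regard the resulting arc as a single point over a field of functions, fixed by $\Phi$ up to a shift of the variable. The jets of $Y$ at this point are periodic subspaces of difference modules, and we bound the periods of such subspaces independently of the order of the jets. The passage to a limit orbit is a form of the attractor construction of Xie \cite{Xie}. Our splitting of difference modules uses the classical theory of slopes (see \cite[Chapter 14]{Kedlaya}). Difference Galois theory, which we use for Theorem~\ref{super}, was related to periods in the Skolem--Mahler--Lech problem by Wibmer \cite{Wibmer}.

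Section~\ref{analysis} contains the $p$-adic analysis. We prove Theorem~\ref{main} in Section~\ref{bounds}, Theorem~\ref{super} in Section~\ref{supersection}, and Theorem~\ref{counter} in Section~\ref{examples}. Section~\ref{questions} describes what is left open.

\section{Nonarchimedean analysis}\label{analysis}

\subsection{Power series}

Put $\omega=|p|^{1/(p-1)}$. Fix $\varpi\in\Kbar$ with $\varpi^{4g}=\pi$, and let $\fo'$ be the ring of integers of $K'=K(\varpi)$. Its residue field is $k$, and $|\varpi|^{4ge}=|p|$. Let $\rho_1\ge0$ be the least integer with $(p-1)p^{\rho_1}>4ge$. Angle brackets denote rings of power series converging on the closed unit polydisc. A nonzero element of $\C_p\langle u\rangle$ has only finitely many zeros in the closed unit disc.

\begin{lemma}\label{operator}
Let $U$ be a linear operator on a $\Q_p$-Banach space with $\|U-1\|\le\eta<1$. Then $\|U^{p^j}-1\|\le\max(\eta^{p^j},|p|\eta)$. If $\eta<\omega$, then a closed subspace which is stable under $U^n$ for some $n\geq 1$ is stable under $U$.
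\end{lemma}

\begin{proof}
The first claim follows from the binomial theorem, and the second from the identity $U=\exp(\frac1n\log U^n)$.
\end{proof}

\begin{lemma}\label{torsion}
Let $Q$ be a polynomial of degree $d\ge1$ over $k(u)$ with $Q(0)\neq0$. The multiplicative group generated by its roots has at most $q^d-1$ torsion elements.
\end{lemma}

\begin{proof}
Extend the Frobenius of $\bar k/k$ to an automorphism $\mathrm{Fr}$ of $\overline{k(u)}$ over $k(u)$. It permutes the distinct roots in cycles of lengths $l_i$, with $\sum l_i\le d$. So $\prod(\mathrm{Fr}^{l_i}-1)$ kills the group, and its torsion subgroup, which is cyclic, is killed by $\prod(q^{l_i}-1)\le q^d-1$.
\end{proof}

\begin{proposition}\label{arc}
Let $\Psi$ be an endomorphism of $\cX$ fixing the reduction $\bar y$ of a point $y\in\cX(\fo)$. Let $m$ be the order of the group generated by the nonzero eigenvalues of $\Psi$ on the cotangent space of $\cXb$ at $\bar y$, and put $\Theta=\Psi^{mp^{\rho_1}}$. Then $w=\lim_j\Psi^{j!}(y)$ exists, and there is $\gamma\in\cX(\fo'\langle u\rangle)$, congruent to $\bar y$ modulo $\varpi$, such that
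$$\gamma(j\varpi)=\Theta^j(w)\quad\text{for all }j\ge0.$$
In particular, $\Theta(\gamma(u))=\gamma(u+\varpi)$.
\end{proposition}

\begin{proof}
Let $(R,\fm)$ be the completed local ring of $\cX$ at $\bar y$, and let $T=\Psi^*$. On each finite ring $R/\fm^i$ the sequence $T^{j!}$ is eventually constant and idempotent. Hence $T^{j!}$ converges to an idempotent $\fo$-algebra endomorphism $P$ of $R$, commuting with $T$. The limit $w$ is the homomorphism $y\circ P\colon R\to\fo$. It factors through $R_0=R/\ker P$, on which $T$ still acts.

Since $\ker P=(1-P)R$, the cotangent space of $R_0/\pi R_0$ is the quotient of that of $R/\pi R$ by the generalized kernel of $T$. On this quotient, of dimension $a\le g$, the map $T^m$ is unipotent. We may therefore present $R_0$ as a quotient of $\fo[[x_1,\dots,x_a]]$ so that $T^m$ is induced by a substitution $x_i\mapsto H_i$ with
$$H_i-x_i\in(\pi)+(x_1,\dots,x_a)^2+\sum_{j>i}\fo\,x_j.$$
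Embed $\fo[[x]]$ in $\fo'\langle\xi_1,\dots,\xi_a\rangle$ by $x_i=\varpi^{2(g+i-1)}\xi_i$. Every term of $H_i-x_i$ is then divisible by $\varpi^{2(g+i)}$. So the substitution extends to an endomorphism $U$ of $\fo'\langle\xi\rangle$ with $\|U-1\|\le|\varpi|^2$. By Lemma~\ref{operator}, the operator $\Delta=U^{p^{\rho_1}}-1$ satisfies $\|\Delta\|<|\varpi|\omega$.

The polynomial $\binom{u/\varpi}{i}$ has Gauss norm at most $(|\varpi|\omega)^{-i}$. Hence, as in \cite{Poonen}, for $f\in\fo[[x]]$ the series
\begin{equation}\label{mahler}
\sum_{i\ge0}\binom{u/\varpi}{i}(\Delta^if)(w)
\end{equation}
converges in $\fo'\langle u\rangle$. It has norm at most $\|f\|$, and its value at $u=j\varpi$ is $f(\Theta^j(w))$. These values determine it. Thus \eqref{mahler} is an $\fo$-algebra homomorphism in $f$ which factors through $R_0$. It sends the maximal ideal into $\varpi\fo'\langle u\rangle$, and so defines the required $\gamma$.
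\end{proof}

\subsection{Difference modules}\label{modules}

Let $\sigma$ be an automorphism of a field $F$. By a \emph{module} over $F$ we mean a finite-dimensional vector space $M$ with a $\sigma$-semilinear map $\varphi\colon M\to M$. It is \emph{bijective} if $\varphi$ is. By Fitting's lemma, $M$ is canonically the direct sum of a module on which $\varphi$ is nilpotent and a bijective module $M^\circ$. We view $M^\circ$ as a quotient of $M$. The functor $M\mapsto M^\circ$ is exact, and commutes with tensor products and with extension of scalars.

A module is \emph{built from $M$} if it has a filtration whose quotients are subquotients of tensor powers $M^{\otimes j}$, $j\ge0$. We call $t\ge1$ an \emph{exponent} for $M$ if, in every bijective module $N$ built from $M$, every subspace $V$ which is stable under some power $\varphi^n$, $n\ge1$, is stable under $\varphi^t$. Such an $N$ is also built from $M^\circ$. To verify the condition we may assume that
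\begin{equation}\label{line}
V\text{ is a line, and the lines }\varphi^iV\text{ span }N.
\end{equation}
Indeed, we may replace $V\subset N$ by $\bigwedge^{\dim V}V\subset\bigwedge^{\dim V}N$, and then pass to a submodule. Under \eqref{line}, $N$ is a sum of $\varphi^n$-stable lines, so it is semisimple for $\varphi^n$.

Now let $E$ be the completion of $K'(u)$ for the Gauss norm. It has uniformizer $\varpi$ and residue field $k(u)$. Let $\bE$ be the completed maximal unramified extension of the Gauss completion of $\C_p(u)$. It contains the completed maximal unramified extension $E^{\rm ur}$ of $E$. The $\C_p$-automorphism $\sigma(u)=u+\varpi$ of $\C_p(u)$ satisfies
\begin{equation}\label{close}
|\sigma(c)-c|\le|\varpi c|\quad\text{for all }c.
\end{equation}
By continuity and Hensel's lemma, it extends to an automorphism of $\bE$ which still satisfies \eqref{close} and preserves $E$ and $E^{\rm ur}$.

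Put $\delta=|\varpi|^{1/g}$. Let $(N,\psi)$ be a module over $\bE$ with respect to some power of $\sigma$. We say that it has \emph{type} $\lambda\in\bE^*$ if it has a norm for which $\|\lambda^{-1}\psi-1\|\le\delta$. The trivial module has type $1$. Using induced norms and tensor product norms, we see that types pass to subquotients and multiply under tensor products. An extension of two modules of type $\lambda$ has type $\lambda$: choose a linear splitting, and scale the norm on the submodule down until the off-diagonal part of $\lambda^{-1}\psi$ has norm at most $\delta$.

\begin{lemma}\label{hensel}
Let $F$ be $E(\varpi^{1/h})$ or $E^{\rm ur}(\varpi^{1/h})$. Let $\Lambda$ be a lattice over the integers of $F$, and let $\psi\colon\Lambda\to\Lambda$ be semilinear for a power of $\sigma$, so that its reduction $\bar\psi$ is linear.
\begin{enumerate}
\item[(i)] Each factorization of the characteristic polynomial of $\bar\psi$ into coprime factors comes from a $\psi$-stable direct sum decomposition of $\Lambda$.
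\item[(ii)] If $(\bar\psi-1)^d=0$ and $hd\le g$, then $\Lambda\otimes\bE$ has type $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\epsilon=\varpi^{1/h}$. Suppose that the matrix $A$ of $\psi$ is block diagonal modulo $\epsilon^j$, with blocks corresponding to the factors. This can be arranged for $j=1$. By \eqref{close}, the change of basis $1+\epsilon^jC$ replaces $A$ by $A+\epsilon^j(AC-CA)$ modulo $\epsilon^{j+1}$. As the factors are coprime, we can choose $C$ to make this block diagonal modulo $\epsilon^{j+1}$. Now pass to the limit.

(ii) Lift a basis adapted to the kernels of the powers of $\bar\psi-1$. Declare it orthogonal, giving norm $|\varpi|^{-j/(hd)}$ to the vectors whose reductions are first killed by $(\bar\psi-1)^{j+1}$, where $0\le j<d$. All elements of $\epsilon\Lambda$ then have norm at most $|\varpi|^{1/(hd)}\le\delta$. Hence $\|\psi x-x\|\le\delta\|x\|$ for the basis vectors, and by \eqref{close} for all vectors.
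\end{proof}

\begin{proposition}\label{padic exponent}
Let $M$ be a module over $E$ of dimension at most $g$. Suppose that it has a $\varphi$-stable lattice whose reduction has no eigenvalues other than $0$ and $1$, with $0$ occurring at most $b$ times. Let $p^\iota$ be the largest power of $p$ not exceeding $g$. Then $M\otimes\bE$ has an exponent $t\le p^{\iota+\rho}\max(1,q^b-1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{hensel}, $M=M'\oplus M''$, where $M'\otimes\bE$ has type $1$ for every power of $\varphi$, and $\dim M''\le b$. Let $N_1,\dots,N_s$ be the composition factors of $(M'')^\circ$.

We first describe one such factor $N$, of dimension $c$. For nonzero $x\in N$, the vectors $x,\varphi x,\dots,\varphi^{c-1}x$ form a basis, and $\varphi^cx=\sum_{j<c}a_j\varphi^jx$ with the $a_j$ not all zero. Write
$$\max_j|a_j|^{1/(c-j)}=|\varpi|^{\nu/h},\qquad h\ge1,\quad \gcd(\nu,h)=1,$$
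and put $\theta=(\varpi^{1/h})^\nu$ and $F=E(\varpi^{1/h})$. In the basis $\theta^{-j}\varphi^jx$ of $N\otimes F$, the matrix $A$ of $\theta^{-1}\varphi$ is the companion matrix of $z^c-\sum a_j\theta^{j-c}z^j$. This polynomial is integral. Its reduction $\chi$ is not $z^c$, and involves only powers $z^j$ with $h\mid c-j$.

The vectors $v\in N$ with $|\theta|^{-j}\|\varphi^jv\|\to0$ form a submodule $N'$. The vectors with the same property in $N\otimes F=\bigoplus_{i<h}\varpi^{i/h}N$ form $N'\otimes F$. By Lemma~\ref{hensel}(i), the dimension of this space is the multiplicity of $0$ as a root of $\chi$, which is less than $c$. Since $N$ is simple, $N'=0$. Therefore
$$\chi(z)=Q(z^h),\qquad Q\in k(u)[z],\quad Q(0)\ne0,\quad d:=\deg Q=c/h.$$

We attach an index $i$ to these data for $N_i$. Let $\mathcal A$ be the group generated by the roots of all the $Q_i$, and let $l$ be the order of its torsion subgroup. Put $D=p^\iota l\prod h_i$. We have $h_i\le q^{c_i-d_i}$ and $\sum c_i\le b$, so Lemma~\ref{torsion} gives
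$$D\le p^\iota\max(1,q^b-1).$$
The group of $lp^\iota$-th powers in $\mathcal A$ is free abelian. Its elements are separable over $k(u)$, because $d_i\le g$. Lifting a basis, we lift it isomorphically to a group $\Gamma_1$ of units of $E^{\rm ur}$. Then $\Gamma=\varpi^{\Z}\Gamma_1$ has the property that
\begin{equation}\label{separated}
|\lambda^n-1|\ge1\quad\text{for all }\lambda\in\Gamma\setminus\{1\}\text{ and all }n\ge1.
\end{equation}

Put $\psi=\varphi^D$. On $N_i$, the reduction of $\theta_i^{-D}\psi$ is the $(D/h_i)$-th power of $\bar A_i^{h_i}$, and $Q_i(\bar A_i^{h_i})=0$. So its minimal polynomial has degree at most $d_i$, and its eigenvalues are reductions of elements of $\Gamma_1$. Also $\theta_i^D\in\varpi^\Z$ and $h_id_i\le g$. By Lemma~\ref{hensel}, applied over $E^{\rm ur}(\varpi^{1/h_i})$, the module $(N_i\otimes\bE,\psi)$ is a direct sum of modules with types in $\Gamma$. Consequently, every bijective module built from $M\otimes\bE$ has a $\psi$-stable filtration whose quotients have types in $\Gamma$.

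Now let $N$ be such a module, and let $V=\bE x$ be as in \eqref{line}, with $\psi^nx=\alpha x$. Then $\psi^n(\varphi^ix)=\sigma^i(\alpha)\varphi^ix$. By semisimplicity, every nonzero quotient of the filtration contains a vector $x'\ne0$ with $\psi^nx'=\sigma^i(\alpha)x'$ for some $i$. If that quotient has type $\lambda$, then \eqref{close} gives $|\alpha/\lambda^n-1|<1$. By \eqref{separated}, only one $\lambda\in\Gamma$ can satisfy this. So all the quotients have the same type $\lambda$, and $N$ itself has type $\lambda$.

Put $\tau=\lambda^{-1}\psi$. This is a $\Q_p$-linear operator, and each $\tau^j$ is a scalar multiple of $\psi^j$. The definition of $\rho$ says that $\delta^{p^\rho}<\omega$. By Lemma~\ref{operator}, we have $\|\tau^{p^\rho}-1\|<\omega$, and $V$, being stable under $\tau^{np^\rho}$, is stable under $\tau^{p^\rho}$. Thus $t=Dp^\rho$ is an exponent.
\end{proof}

\section{Bounds on periods}\label{bounds}

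Local rings of varieties are taken over $\Kbar$ from now on. Let $\phi$ be a local endomorphism of a local ring with maximal ideal $\fm$. We call an element $f$ \emph{absorbed} if $\phi^j(f)\to0$ in the $\fm$-adic topology. Since $\phi(\fm^i)\subset\fm^i$, this notion is unchanged when $\phi$ is replaced by an iterate.

Let $F\supset\Kbar$ be a field with a $\Kbar$-automorphism $\sigma$. Let $\Theta$ be an iterate of $\Phi$, and let $\gamma\in X(F)$ satisfy $\Theta(\gamma)=\sigma(\gamma)$. The image of $\gamma$ in $X_{\Kbar}$ is the generic point of a subvariety $W$, and it is fixed by $\Theta$. The map $\varphi=\Theta^*\otimes\sigma$ is a local endomorphism of the local ring $(B,\fn)$ of $X_F$ at $\gamma$. It makes $M_\gamma=\fn/\fn^2$ a module over $F$, and each $B/\fn^i$ is built from $M_\gamma$.

\begin{proposition}\label{jets}
Let $t$ be an exponent for $M_\gamma$. Let $Z\supset W$ be a periodic subvariety such that no nonzero element of $\cO_{Z,W}$ is absorbed by the iterates of $\Theta$ preserving $Z$. Then $\Theta^t(Z)\subset Z$. Moreover, every function in $\Kbar(Z)$ which is fixed by an iterate of $\Theta^t$ is fixed by $\Theta^t$.
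\end{proposition}

\begin{proof}
Let $I\subset B$ be the ideal of $Z_F$, and let $\fm$ be the maximal ideal of $\cO_{Z,W}$. We first note that
\begin{equation}\label{orders}
f\in\cO_{X,W}\text{ and }f\in I+\fn^i\quad\Longrightarrow\quad f|_Z\in\fm^i.
\end{equation}
Indeed, in characteristic zero the $\Kbar$-algebra $A=\cO_{Z,W}/\fm^i$ has a coefficient field $\Kbar(W)$. The local ring $A\otimes_{\Kbar(W)}F$ contains $A$, and the natural map to it from $B$ kills $I+\fn^i$.

Choose $n$ with $\Theta^n(Z)\subset Z$. The image of $I$ in $(B/\fn^i)^\circ$ is stable under $\varphi^n$, hence under $\varphi^t$. Let $f\in\cO_{X,W}$ vanish on $Z$, and put $f'=f\circ\Theta^t$. Modulo $\fn^i$, the function $f'$ is then the sum of an element of $I$ and an element killed by a power of $\varphi$. So $\varphi^{nj}f'\in I+\fn^i$ for large $j$. As $i$ is arbitrary, \eqref{orders} shows that $f'|_Z$ is absorbed. Hence $f'|_Z=0$, which proves that $\Theta^t(Z)\subset Z$.

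Next, let $f\in\Kbar(Z)$ be fixed by $\Theta^n$, after replacing $n$ by a multiple. Write $f=f_1/f_2$ on $Z$ with $f_1,f_2\in\cO_{X,W}$, and put $f_l'=f_l\circ\Theta^t$. The space
$$J=\{(b_1,b_2)\in B^{\oplus2}: b_1=fb_2\text{ on }Z_F\}$$
contains $(f_1,f_2)$ and is stable under $\varphi^n$. The same argument, applied to $(B/\fn^i)^{\oplus2}$, gives $\varphi^{nj}(f_1',f_2')\in J+\fn^iB^{\oplus 2}$ for large $j$. The determinant of two elements of $J$ lies in $I$. Therefore $(f_1f_2'-f_2f_1')|_Z$ is absorbed, and so it is zero. This says that $f\circ\Theta^t=f$.
\end{proof}

\begin{lemma}\label{absorbed}
Let $\Psi$ be a dominant endomorphism of a variety $Y$ which fixes the generic point of a subvariety $W$. If $\Psi$ is unramified at that point, or if $Y$ is not uniruled, then no nonzero element of $\cO_{Y,W}$ is absorbed by $\Psi^*$.
\end{lemma}

\begin{proof}
In the unramified case, $\Psi^*\fm$ generates $\fm$. So the linearization of $\Psi^*$ on $\fm^i/\fm^{i+1}$ is a surjection between vector spaces of the same dimension. It is therefore injective, and $\Psi^*$ preserves orders of vanishing. This includes the case $W=Y$.

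Now suppose that $Y$ is not uniruled and that $W\ne Y$, and let $0\ne f\in\cO_{Y,W}$. Choose a smooth projective model $V$ of $Y$ on which the divisor of $f$ has simple normal crossing support, and which has a prime divisor $S$ whose local ring dominates $\cO_{Y,W}$. It suffices to bound $\ord_S(f\circ\beta)$ as $\beta$ ranges over all dominant rational self-maps of $V$.

Let $H$ be very ample on $V$ and let $d=\dim V$. Where $\beta$ is defined we have $K_V=\beta^*K_V+R$, with $R$ the effective ramification divisor. A general complete intersection curve $C$ of class $H^{d-1}$ avoids the indeterminacy locus, and the images of these curves cover a dense open subset of $V$. By the theorem of Miyaoka and Mori \cite{MM}, a smooth projective variety with a curve of negative canonical degree through every general point is uniruled. Hence $K_V\cdot\beta_*C\ge0$, and
$$\ord_SR\le R\cdot C\le K_V\cdot H^{d-1}.$$
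Near the image of the generic point of $S$, choose \'etale coordinates $z_1,\dots,z_d$ in which $f$ is a unit times $\prod z_i^{m_i}$. The $|m_i|$ are bounded in terms of $f$ and $V$. The pullback of $\bigwedge dz_i/z_i$ has at most a simple pole along $S$, so $\sum\ord_S(z_i\circ\beta)\le1+\ord_SR$. Thus $\ord_S(f\circ\beta)\le(1+K_V\cdot H^{d-1})\max|m_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be the period of $Y$, and let $y\in\cX(\fo)$ lie on $Y$. Replacing $y$ by some $\Phi^{nj}(y)$, we may assume that $\bar y$ is periodic, of period $n_0\le\#\cXb(k)$. Apply Proposition~\ref{arc} to $\Psi=\Phi^{n_0}$, obtaining $m$, $\Theta$, $w$ and $\gamma$. Let $a$ and $b$ be the numbers of nonzero and of zero eigenvalues of $\Psi$ on the cotangent space of $\cXb$ at $\bar y$. Then $a+b\le g$, and $m\le\max(1,q^a-1)$ by Lemma~\ref{torsion}.

View $\gamma$ as a point of $X(\bE)$. Then $\Theta(\gamma)=\sigma(\gamma)$; let $W$ be the corresponding subvariety. A regular function on the generic fiber of an affine neighborhood of $\bar y$ pulls back under $\gamma$ to an element of $\C_p\langle u\rangle$. Hence the points $\Theta^{nj}(w)=\gamma(nj\varpi)$ are Zariski dense in $W$. They lie on $Y$, because $w$ is a limit of points of $Y$. So $W\subset Y$.

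In case (a), the return map is unramified at the generic point of $W$ and at all its forward images, since their closures are periodic. Its iterate $\Theta^n|_Y$ is then unramified at the generic point of $W$. So in both cases Lemma~\ref{absorbed} shows that no nonzero element of $\cO_{Y,W}$ is absorbed.

Next view $\gamma$ as a point over the ring of integers of $E$. Then $\Theta$ acts semilinearly on $\gamma^*\Omega^1_{\cX/\fo}$. Modulo $\varpi$, this is the action of $\Theta$ on the cotangent space of $\cXb$ at $\bar y$, extended to $k(u)$. Its eigenvalues are $1$ and $0$, with multiplicities $a$ and $b$. The image of $\gamma^*\Omega^1_{\cX/\fo}$ in $M=\gamma^*\Omega^1_{\cX/\fo}\otimes E$ is thus a lattice as in Proposition~\ref{padic exponent}, and $M_\gamma=M\otimes\bE$. By Propositions~\ref{padic exponent} and~\ref{jets},
$$n\le n_0\cdot mp^{\rho_1}\cdot p^{\iota+\rho}\max(1,q^b-1)\le p^{\rho_1+\iota+\rho}(q^g-1)\#\cXb(k).$$

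It remains to check that $\rho_1+\iota\le\rho$. This is clear if $\iota=0$. Otherwise $p\le g$, so $\rho_1\ge1$, and $(p-1)p^{\rho_1-1+\iota}\le4ge\cdot g<(p-1)p^\rho$.
\end{proof}

When $\Phi$ is unramified on the special fiber too, the coordinates of Proposition~\ref{arc} can be used directly in the argument of \cite{BGT15}.

\begin{proposition}\label{etale}
Suppose that $\Phi$ is unramified on $\cX$, and let $Y$ be a subvariety with finite orbit containing a point $y\in\cX(\fo)$. Then the orbit of $Y$ has length at most $p^{\rho_0}(q^g-1)\#\cXb(k)$, where $\rho_0\ge0$ is the least integer with $(p-1)p^{\rho_0}>2ge$.
\end{proposition}

This bound is at most \eqref{old}, because $\rho_0\le r+g$ and $\#\GL_g(k)\ge p^{g-1}(q^g-1)$.

\begin{proof}
After applying $\Phi^\ell$ we may assume that $\bar y$ has period $n_0$, where $\ell+n_0\le\#\cXb(k)$. In the proof of Proposition~\ref{arc} for $\Psi=\Phi^{n_0}$, the map $T$ is now surjective, so $P=1$. Also $\|U^{p^{\rho_0}}-1\|<\omega$. Put $\Theta_0=\Psi^{mp^{\rho_0}}$. For every $y'\in Y(\Kbar)$ sufficiently close to $y$, the binomial series expresses $j\mapsto\Theta_0^j(y')$ by power series converging on the closed unit disc. Let $Y'$ be a periodic member of the $\Theta_0$-orbit of $Y$. It contains $\Theta_0^j(y')$ for infinitely many $j$, hence for all $j\ge0$. The points $y'$ are Zariski dense in $Y$, and $\dim Y'\le\dim Y$. So $Y=Y'$ and $\Theta_0(Y)\subset Y$. The original orbit thus has length at most $\ell+n_0mp^{\rho_0}$, and $m\le q^g-1$.
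\end{proof}

\section{Superattracting subvarieties}\label{supersection}

If some nonzero functions on $Y$ are absorbed along $W$, they cut out a periodic subvariety between $W$ and $Y$. We will repeat the argument at its generic point. That point need not come from an analytic arc, so we require an algebraic substitute for Proposition~\ref{padic exponent}.

\begin{lemma}\label{groups}
There is an integer $J=J(g)\ge1$ with the following property. Let $G\subset\prod\GL(V_i)$ be a closed subgroup, over an algebraically closed field of characteristic zero, which acts irreducibly on each $V_i$, where $\sum\dim V_i\le g$. Then for every character $\chi$ of $G$, the character $\chi^J$ is a product of integer powers of the $\det V_i$.
\end{lemma}

\begin{proof}
Let $G_1$ be the common kernel of the $\det V_i$. Characters of a closed subgroup of a torus extend to the torus, so it suffices to bound the order of $\chi$ on $G_1$. The groups $G$ and $G_1$ are reductive. Let $S$ be the derived group of the identity component of $G_1$, and let $H$ be its centralizer in $G_1$. Then $\chi$ is trivial on $S$, and $G_1/SH$ embeds in the outer automorphism group of $S$, which has order at most $g!$. So it suffices to bound the order of $\chi$ on $H$.

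The identity component of $H$ is a torus. Its torsion points, together with a finite subgroup meeting every component of $H$ \cite[Lemme 5.11]{BS}, generate a Zariski dense torsion subgroup of $H$. By the Jordan--Schur theorem \cite[\S36]{CR}, this subgroup, and hence $H$, has an abelian normal subgroup of index dividing some $j=j(g)$. The $j$-th powers in $H$ therefore generate an abelian group $A$. It is normal in $G$ and consists of semisimple elements.

The group $G$ acts on $A$ through a group $\Sigma$ of permutations of the at most $g$ weights of $A$. For $a\in A$, the element $\prod_{s\in\Sigma}s(a)$ is central in $G$. It acts on each $V_i$ as a scalar of determinant $1$, so its order divides $g!$. The value of $\chi$ on it is $\chi(a)^{\#\Sigma}$. Hence $\chi^{j\cdot g!^2}$ is trivial on $H$.
\end{proof}

\begin{proposition}\label{algebraic exponent}
There is a constant $C_1=C_1(K,g)$ with the following property. Let $F_0$ be an extension of $K$ in which $K$ is algebraically closed. Let $\sigma$ be a $K$-automorphism of $F_0$ all of whose periodic elements are fixed, and let $M$ be a module over $F_0$ of dimension at most $g$. Then the module $M\otimes_K\Kbar$ over $F_0\otimes_K\Kbar$ has an exponent $t\le C_1$.
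\end{proposition}

\begin{proof}
The fixed field $L_0$ of $\sigma$ is algebraically closed in $F_0$, since elements algebraic over it are periodic. Let $L\supset\Kbar$ be its algebraic closure. Then $F=F_0\otimes_{L_0}L$ is a field containing $F_0\otimes_K\Kbar$, and the fixed field of every positive power of $\sigma\otimes1$ is $L$. It suffices to find an exponent over $F$.

Let $M_1,\dots,M_s$ be the composition factors of $M^\circ\otimes F$. Let $\mathcal C$ be the category of bijective modules that they generate under sums, tensor products, duals and subquotients. Since $L$ is algebraically closed, $\mathcal C$ is a neutral Tannakian category over $L$ (see \cite[\S1.4]{vdPS} or \cite[6.20]{Deligne}). That is, it is tensor equivalent to the category of representations of an algebraic group $G$. The $M_i$ correspond to irreducible representations of the same dimensions, whose sum is faithful.

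For a root of unity $\zeta$, let $\mathbf 1_\zeta$ be the module $(F,\zeta\sigma)$. These modules are pairwise nonisomorphic, because periodic elements of $F$ are fixed. Let $\mu$ be the group of those $\zeta$ for which $\mathbf 1_\zeta$ lies in $\mathcal C$. For $\zeta\in\mu$, Lemma~\ref{groups} gives
$$\mathbf 1_{\zeta^J}\cong\bigotimes_i(\det M_i)^{\otimes n_i},\qquad n_i\in\Z.$$
As $M$ is defined over $F_0$, the group $\Gal(L/L_0)$ permutes the isomorphism classes of the $M_i$. So $\zeta^J$ has at most $g!$ conjugates over $L_0$, and hence over $K$. Only finitely many roots of unity have degree at most $g!$ over the local field $K$. Thus $t=\#\mu$ is bounded in terms of $K$ and $g$.

To see that $t$ is an exponent, let $V\subset N$ be as in \eqref{line}. By semisimplicity, there is an $F$-linear projection $\Pi$ of $N$ onto $V$ commuting with $\varphi^n$. On the $L$-vector space of all linear endomorphisms commuting with $\varphi^n$, conjugation by $\varphi$ has finite order, so it is diagonalizable. An eigenvector with eigenvalue $\zeta$ spans a submodule of $\End_F(N)$ isomorphic to $\mathbf 1_\zeta$. All composition factors of $\End_F(N)$ lie in $\mathcal C$, so $\zeta\in\mu$. Therefore $\varphi^t$ commutes with $\Pi$, and it preserves $V$.
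\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
Let $\nu\colon\tY\to Y$ be the normalization. Starting from the smooth point, define $n$, $\Theta$, $w$ and $W$ as in the proof of Theorem~\ref{main}. We construct subvarieties $\tW_0\subsetneq\tW_1\subsetneq\cdots$ of $\tY$, defined over $K$ and periodic under the lifted return map, together with iterates $\Theta_i=\Theta^{t_i}$, where $t_i\le C_1^i$, such that
\begin{enumerate}
\item[$(*)$] $\Theta_i$ maps $W_i=\nu(\tW_i)$ dominantly to itself and fixes every periodic element of $\Kbar(W_i)$.
\end{enumerate}

The set $\nu(\tY(K))$ contains the smooth point and is stable under the return map. It is closed in the $p$-adic topology because $\nu$ is finite. So it contains the points $\Theta^{nj}(w)$, which are Zariski dense in $W$. Hence some component of the Zariski closure of $\tY(K)\cap\nu^{-1}(W)$ maps onto $W$. This component is defined over $K$. The closures of its forward images under the lift of $\Theta^n$ are also defined over $K$, and they are among the finitely many subvarieties of $\tY$ mapping onto $W$. Let $\tW_0$ be a periodic one, and put $\Theta_0=\Theta$. Then $(*)$ holds: $\Kbar(W)$ embeds in the fraction field of $\C_p\langle u\rangle$, where a periodic function takes some value infinitely often and so is constant.

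Suppose that $\tW_i\ne\tY$ has been constructed. Let $(A,\fm)$ be the local ring of $\tY$ at $\tW_i$, and let $\phi$ be the endomorphism of $A$ induced by a suitable iterate of $\Theta_i^n$. Let $\fa\subset\fm$ be the ideal of absorbed elements. Thus $f\notin\fa$ if and only if the $\fm$-adic orders $\ord\phi^j(f)$ are bounded. Being a normal local ring of a variety, $A$ is analytically irreducible. The theorem of Izumi and Rees \cite{Rees} therefore provides constants $c_1,c_2$ with
$$\ord(ff')\le c_1(\ord f+\ord f')+c_2\quad\text{for all nonzero }f,f'\in A.$$
It follows that $\fa$ is prime. It is stable under $\Gal(\Kbar/K)$ and satisfies $\phi^{-1}(\fa)=\fa$. Also $\fa\ne\fm$, since otherwise $\tW_i$ would be superattracting. So $\fa$ defines a periodic subvariety $\tW_{i+1}\supsetneq\tW_i$ over $K$.

If $\phi^j(f)\in\fa+\fm^l$, then $\phi^{j'}(f)\in\fm^l$ for large $j'$. Hence no nonzero element of $A/\fa$ is absorbed. The same is then true of $\cO_{W_{i+1},W_i}$, which embeds in $A/\fa$ by a local homomorphism compatible with $\phi$.

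Let $F_0$ be the direct limit of copies of $K(W_i)$ under $\Theta_i^*$, so that $\Theta_i^*$ extends to an automorphism $\sigma$ of $F_0$. Since $W_i$ is geometrically irreducible and satisfies $(*)$, the hypotheses of Proposition~\ref{algebraic exponent} hold for $(F_0,\sigma)$. The generic point of $W_i$ gives $\gamma_i\in X(F_0)$ with $\Theta_i(\gamma_i)=\sigma(\gamma_i)$. This generic point specializes to $\bar y$, so the cotangent space at $\gamma_i$ has dimension at most $g$, by semicontinuity. Proposition~\ref{algebraic exponent} gives an exponent $t\le C_1$. Proposition~\ref{jets}, with $Z=W_{i+1}$, then shows that $\Theta_{i+1}=\Theta_i^t$ satisfies $(*)$.

The construction reaches $\tY$ after at most $\dim Y\le g$ steps. Hence the period of $Y$ is at most $C_1^gp^{\rho_1}(q^g-1)\#\cXb(k)$.
\end{proof}

\section{Subvarieties with large periods}\label{examples}

We begin with the sharpness of Theorem~\ref{main}. Identify $\fo^g$ with the ring of integers of the unramified extension of $K$ of degree $g$, and let $\Phi$ be multiplication by a root of unity of order $q^g-1$. Remove from $\bA^g_\fo$ the nonzero $k$-points of the special fiber. Then $\#\cXb(k)=1$, and the point $\pi$ has period $q^g-1$. Permuting $N$ copies of this scheme cyclically, with $\Phi$ applied once in each round, gives period $(q^g-1)N$ with $\#\cXb(k)=N$.

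For the dependence on $e$, let $K=\Q_p(\zeta)$, where $\zeta$ has order $l=p^j>1$, so that $e<l$. On $\bA^3_\fo$ put
$$\Phi(x,y,z)=(\zeta x,\ ly,\ c(x)z),\qquad c(x)=l+(\zeta-1)(1+x+\dots+x^{l-1}).$$
We have $c(1)=l\zeta$, while $c=l$ at the other $l$-th roots of unity. So the line $x=1$, $y=z$ has period $l^2>e^2$, and its return map is an automorphism. Here $q$, $g$ and $\#\cXb(k)$ do not depend on $j$.

\begin{proof}[Proof of Theorem~\ref{counter}]
(1) Fix a prime $m>n$. For $1\le i\le n$ put $\mu_i=x^iz^{m-i}$, and let $Y_i$ be the curve $y^m=\mu_i$. These are distinct irreducible rational curves, smooth at $[1:1:1]$. The form $c=\prod_{i<j}(\mu_i-\mu_j)$ has degree $D=m\binom n2\ge n$. We can write $c=z^\beta c_1(x,z)$ with $\beta\ge1$ and $c_1(1,0)=\pm1$. Put $b=x^\beta c_1+z^D$. Over any field, $b$ and $c$ vanish simultaneously only when $x=z=0$.

Write $i^+=i+1$ for $i<n$ and $n^+=1$, and put
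$$H=y^{m(D-n)}\prod_{i=1}^n(y^m-\mu_i)+\sum_{i=1}^nc^{i^+}b^{m-i^+}\prod_{j\ne i}\frac{y^m-\mu_j}{\mu_i-\mu_j}.$$
The denominator of each summand divides $c$, so $H$ is a form of degree $mD$ over $\Z$. The sum has degree less than $mD$ in $y$, so $H(0,1,0)=1$. Thus $\Phi=[c^m:H:b^m]$ is an endomorphism of $\bP^2_\Z$. On $Y_i$ we have $H=c^{i^+}b^{m-i^+}$. Hence $\Phi$, which is finite, maps $Y_i$ onto $Y_{i^+}$.

(2) We use the familiar cycles of $z\mapsto(z^2-z)/t$ near $t=0$. The equations
$$z_i^2-z_i=tz_{i+1},\qquad i\in\Z/n\Z,$$
define a scheme which is finite over the $t$-line and \'etale over $t=0$, with fiber $\{0,1\}^n$ there. Let $P$ be the point of this fiber with $z_0=1$ and all other $z_i=0$. Let $C$ be the component through $P$. As $P$ is a smooth rational point, $C$ is a geometrically irreducible curve over $\Q$. The function $s=-1+\sum_{i=0}^{n-1}2^iz_i$ vanishes at $P$ and at no other point of the fiber. Let $Y_i$ be the image of the finite morphism
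$$\alpha_i\colon C\times\bA^1\to\bA^4,\qquad(Q,y)\mapsto(t(Q),s(Q),z_i(Q)y,y).$$
We have $\Phi(\alpha_i(Q,y))=\alpha_{i+1}(Q,t(Q)y^2)$, so $\Phi$ maps $Y_i$ dominantly to $Y_{i+1}$.

The only preimage of the origin under $\alpha_i$ is $(P,0)$, where $t$ and $y$ are local parameters. So $\alpha_i$ is a closed immersion over a neighborhood of the origin. Thus $Y_i$ is smooth there, and on its tangent plane we have $dy\ne0$ and $dx=z_i(P)\,dy$. Hence $Y_i\ne Y_0$ for $i\ne0$, and $Y_0$ has period $n$.

(3) Principally polarized abelian surfaces with symplectic level $3$ structure have a fine moduli space, which is a smooth threefold over $\Q(\zeta_3)$. Its fundamental group is the principal congruence subgroup $\Gamma(3)\subset\Sp_4(\Z)$, and the boundary of its Satake compactification has dimension $1$. So the intersection of two general hyperplane sections is a smooth projective curve $C$ inside the moduli space, which we may take over a number field $L$. By the Lefschetz theorem for smooth quasiprojective varieties \cite[Part II, \S5.1]{GM}, the group $\pi_1(C(\C))$ surjects onto $\Gamma(3)$. It therefore surjects onto $\Sp_4(\Z/n\Z)$ whenever $3\nmid n$.

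Let $A\to C$ be the universal abelian surface. The group $\Sp_4(\Z/n\Z)$ is transitive on vectors of order $n$. So for $3\nmid n$, the points of exact order $n$ form a geometrically irreducible curve $C_n\subset A$ defined over $L$. Under the automorphism $(P,Q)\mapsto(P,P+Q)$ of $A\times_CA$, the curve $\{(P,0):P\in C_n\}$ has period $n$.
\end{proof}

\section{Other questions}\label{questions}

Theorem~\ref{main} concerns periods. Unlike Proposition~\ref{etale}, it has no analogue for the full length of a finite orbit, even for points. Indeed, let $f_a(z)=z^2-az$ and $j\ge1$. For $a\in p^{2^j}\Z_p$ we have $|f_a^i(p)|=|p|^{2^i}$ for $i\le j$. The map $a\mapsto f_a^j(p)$ is a contraction of this disc. At its fixed point $a$, the orbit of $p$ reaches the fixed point $0$ after exactly $j+1$ steps.

One natural case is not decided by our results. In Theorem~\ref{counter}(1) the degree of the map grows with $n$, and in Theorem~\ref{counter}(2) the scheme is not projective and the map is not finite.

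\begin{question}
Let $\cX$ be projective over $\fo$. Is there a bound, allowed to depend on $\Phi$, for the periods of the periodic subvarieties which are defined over $K$ and have a smooth $K$-point?
\end{question}

The answer is positive for $(\bP^1)^n$ by \cite{BGT19}. By Theorems~\ref{main} and~\ref{super}, only uniruled subvarieties whose normalizations contain a superattracting subvariety remain to be considered.

\end{document}
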